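# Cost Preserving Rounding for the Santa Claus Problem with Unrelated Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Budgeted Santa Claus Problem, resources are allocated to $m$ players so as to maximize the least value a player receives, subject to a hard budget on the assignment costs. Rohwedder, Rouhani and Wennmann [ICALP'25] gave a logarithmic approximation when all players have the same additive valuation. We remove this assumption. For arbitrary monotone submodular valuations, we obtain an $O(m^\epsilon)$-approximation in polynomial time and an $O(\log m)$-approximation in quasi-polynomial time. Neither algorithm ever exceeds the budget.

Our rounding scheme samples two independent matchings from an optimal face of the matching polytope, and lets each serve the players that the other leaves out. As a further application, we improve the makespan guarantee of Shmoys and Tardos [Math. Program.'93] for two processing times, at no loss in cost.

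## 1 Introduction

Many allocation algorithms first compute a fractional solution and then round it. When the problem has a budget, the rounding must respect one linear constraint exactly, although it may approximate the others. The classical example is due to Shmoys and Tardos [20]. Applied to max-min allocation, their rounding loses one resource per player and nothing in cost. This gives no multiplicative guarantee, because one resource may be worth more than the optimum.

Rohwedder, Rouhani and Wennmann [19] obtained such a guarantee for the *Budgeted Santa Claus Problem*. We state the problem for general valuations. There are $m$ players $\mathcal P$, $n$ resources $\mathcal R$, costs $c_{ij}\ge0$ and a budget $C\ge 0$. Player $i$ has a monotone submodular valuation $f_i$ with $f_i(\emptyset)=0$, given by a value oracle. The task is to find disjoint sets $R_i\subseteq\mathcal R$ with $\sum_i\sum_{j\in R_i}c_{ij}\le C$ that maximize $\min_i f_i(R_i)$.

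**Proposition 1** ([19]). *If all players have the same additive valuation, the problem admits a randomized polynomial time $O(\log n)$-approximation.*

The authors of [19] mention unrelated valuations as the more general variant. They set it aside because it is poorly understood even without costs.

The difficulty is that a resource can be a small part of one player's bundle and the only resource of another. Taking it displaces the second player, who may displace a third. Eventually some player needs a bundle instead of a single resource, and the process branches. The algorithms of [5, 13] control these cascades by repairing an initial assignment over several rounds. They do not account for the cost of that assignment or of the repairs. This leads to the following question.

> *Can the guarantees known for unrelated valuations be achieved without any loss in cost?*

#### Our contributions

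We answer this question affirmatively. Let $N$ be the input size, including a bound on the encoding length of the oracle's answers.

**Theorem 2.** *For every integer $\alpha\ge6$, there is a randomized $O(\alpha\log m)$-approximation algorithm for the Budgeted Santa Claus Problem with monotone submodular valuations. It always respects the budget, and its expected running time is $m^{O(1+\log m/\log\alpha)}\cdot N^{O(1)}$.*

This gives ratio $O(m^\epsilon)$ in polynomial time for every fixed $\epsilon>0$, and ratio $O(\log m)$ in time $m^{O(\log m)}N^{O(1)}$. We know of no earlier multiplicative guarantee for the budgeted problem beyond identical valuations. Costs of arbitrary sign are also allowed (Appendix A.1).

Our second result concerns the Generalized Assignment Problem. If a schedule of makespan $T$ and cost $C$ exists, the algorithm of [20] finds one of makespan at most $2T$ and cost at most $C$.

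**Corollary 3.** *Suppose all processing times lie in $\{p_1,p_2,\infty\}$, and let $k$ be the total number of jobs and machines. Then makespan $(2-\Omega(k^{-\epsilon}))T$ can be achieved in expected polynomial time, and makespan $(2-\Omega(1/\log k))T$ in expected quasi-polynomial time. In both cases the cost is at most $C$.*

The proof of Theorem 2 rests on three ideas.

1. We sample matchings from an optimal face of a slightly relaxed matching problem. Its dual prices bound the cost of every later repair.
2. We sample *two* independent matchings. Each is modified to serve the players unmatched in the other, and the results are averaged. This replaces the rounds of repair.
3. We keep all nonzero probabilities of being unmatched at least $1/(m+1)$. This turns a bound on the expected cost into an exact one.

We do not obtain a constant ratio, which [19] asks for in the case of identical valuations.

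#### Other related work for dependent rounding

We sample our matchings with the scheme of Gandhi, Khuller, Parthasarathy and Srinivasan [16]. The idea of relaxing side constraints and rounding inside an optimal face to preserve cost is due to Linhares and Swamy [18]. It was developed further by Swamy, Traub, Vargas Koch and Zenklusen [21] and by Blauth and Zenklusen [9]. We apply it to the probabilities of being unmatched, and additionally use the dual prices to pay for the repairs.

Alternating between rounding and separation goes back to Carr, Fleischer, Leung and Phillips [12]. Our linear constraints for submodular values are those of Calinescu, Chekuri, Pál and Vondrák [11]. We use Harris' inequality as Chekuri, Vondrák and Zenklusen do for contention resolution [15].

#### Other related work for the Santa Claus problem

All results in this paragraph are without costs. No ratio below $2$ is possible unless $\mathrm P=\mathrm{NP}$ [8], and the configuration LP has integrality gap $\Omega(\sqrt m)$ [6]. Chakrabarty, Chuzhoy and Khanna [13] achieve $O(n^\epsilon)$ in polynomial time and a polylogarithmic ratio in quasi-polynomial time. Bamas, Morell and Rohwedder [5] extend both results to submodular valuations.

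We borrow from [13] the description of a solution by alternating paths. Linear programs indexed by sequences of players, and their top-down sampling, come from [7, 13]; see also [3]. Chen, Feng, Hu, Li and Zhang [10] recently gave an $O(\sqrt m)$-approximation. They also show that for XOS valuations, polynomially many queries cannot beat $\Omega(\sqrt{m/\log m})$. Thus Theorem 2 does not extend to XOS valuations. Corollary 3 uses a reduction of Bamas, Lindermayr, Megow, Rohwedder and Schlöter [4].

#### Notation

We scale a target value to $1$ and replace $f_i$ by $\min\{f_i,1\}$. We write $f_i(j\mid X)=f_i(X\cup\{j\})-f_i(X)$. By adding players with private resources of value $1$ and cost $0$, we may assume $m\ge8$. We may also assume $6\le\alpha\le m$. Set

$$L=\lceil15\log_2m\rceil,\qquad D=\lceil4\log_\alpha m\rceil,\qquad \tau=\frac1{48\alpha L}.$$

A pair $(i,j)$ is *big* if $f_i(\{j\})\ge\tau$, and *small* if $0<f_i(\{j\})<\tau$. In a *canonical solution*, each player either receives exactly one big resource, or is *open* and receives small resources of total value $1$. Discarding resources turns any allocation of value $1$ into a canonical solution without increasing its cost.

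For a canonical solution $S$, let $\xi(S)=(x,h,s)$. Here $x$ indicates the big pairs used, $h$ indicates the open players, and $s$ is the total cost of their bundles. If $S$ respects the budget, then $\xi(S)$ lies in

$$Q=\Big\{(x,h,s)\ge0:\ \sum_jx_{ij}+h_i=1\ \ \forall i,\quad \sum_ix_{ij}\le1\ \ \forall j,\quad c^\top x+s\le C\Big\}.$$

A point of $Q$ is *spread* if every nonzero $h_i$ is at least $1/(m+1)$. We use three known results.

- **Dependent rounding** [16]. Given a bipartite graph and $x\in[0,1]^E$, one can sample $X\in\{0,1\}^E$ in polynomial time with $\mathbb E[X]=x$. Every degree is rounded up or down. For any set $F$ of edges with a common endpoint, $\Pr[X_e=1\ \forall e\in F]\le\prod_{e\in F}x_e$.
- **Lower tail** [14]. Let $f\ge 0$ be monotone submodular with marginal values at most $\tau$. Let $X$ contain elements independently, and let $\mu=\mathbb E[f(X)]$. Then $\Pr[f(X)\le\mu/2]\le e^{-\mu/(8\tau)}$.
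- **Ellipsoid method** [17, Chapter 6]. Given $d$ and $\varphi$, there is a procedure that proposes points of $\mathbb Q^d$ and expects, for each, a violated inequality of encoding length at most $\varphi$. After $\mathrm{poly}(d,\varphi)$ time and answers, the answers form an infeasible system.

## 2 Budgeted Rounding with Two Matchings

This section shows how to either round a spread point or separate it from all canonical solutions.

**Theorem 4.** *Let $\xi\in Q$ be spread. In expected time polynomial in $m^D$, $N$ and the encoding length of $\xi$, we can compute a cut or a relaxed allocation.*

*A **cut** is an inequality that is violated by $\xi$ and satisfied by $\xi(S)$ for every canonical solution $S$. Its encoding length is polynomial in $m^D$ and $N$, independently of $\xi$.*

*A **relaxed allocation** consists of a set $U\subseteq\mathcal P$, sets $X_i$ of small resources for $i\in U$, and weights $w\ge0$ on the big pairs of the other players, with the following properties.*

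- ***Value.*** *$f_i(X_i)\ge\frac1{12\alpha}$ for $i\in U$, and $\sum_jw_{ij}=1$ for $i\notin U$.*
- ***Capacity.*** *$\sum_{i\notin U}w_{ij}+\frac1{2L}|\{i\in U:j\in X_i\}|\le1$ for every resource $j$.*
- ***Cost Preservation.*** *$\sum_{i\notin U}\sum_jc_{ij}w_{ij}+\frac1{2L}\sum_{i\in U}\sum_{j\in X_i}c_{ij}\le C$.*

The proofs of the lemmas are deferred to Section 2.1. Fix $\xi=(x,h,s)$. We start with a matching problem on the big pairs, in which each player may be unmatched twice as often as in $\xi$:

$$\min\Big\{c^\top\tilde x:\ \sum_j\tilde x_{ij}\ge1-2h_i\ \ \forall i,\quad \sum_i\tilde x_{ij}\le1\ \ \forall j,\quad\tilde x\ge0\Big\}.\tag{1}$$

The vector $x$ is feasible for (1). The dual maximizes $\sum_i(1-2h_i)a_i-\sum_jb_j$ over $a,b\ge0$, subject to $r_{ij}:=c_{ij}-a_i+b_j\ge0$ for all big pairs. Fix an optimal vertex $(a,b)$. The dual feasible region does not depend on $\xi$, so $(a,b)$ has encoding length $N^{O(1)}$.

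Let $\Gamma=\sum_ia_i-\sum_jb_j$. For every $\xi'=(x',h',s')$ satisfying the equations of $Q$, define the *excess*

$$\Delta(\xi'):=c^\top x'+s'+a^\top h'-\Gamma=r^\top x'+\sum_jb_j\Big(1-\sum_ix'_{ij}\Big)+s'.\tag{2}$$

This function is affine, and it is nonnegative on $Q$. A matching of big pairs is *tight* if $r$ vanishes on it and it covers every resource with $b_j>0$.

**Lemma 5.** *In polynomial time we can sample a tight matching $M$ whose set $O$ of unmatched players satisfies $c(M)=\Gamma-a(O)$, $\mathbb E[a(O)]=2a^\top h$ and*

$$\Pr[I\subseteq O]\le\prod_{i\in I}2h_i\qquad\text{for all }I\subseteq\mathcal P.\tag{3}$$

Next we describe how a player obtains small resources from a tight matching $M$. Let $G_M$ be the digraph on $\mathcal R$ with an arc $j\to j'$ of length $r_{uj'}$ whenever $(u,j)\in M$, $j'\ne j$ and $(u,j')$ is big. A *chain* of player $i$ is a simple path $P=(j_0,\dots,j_k)$ in $G_M$, with $k\ge 0$, such that $(i,j_0)$ is small. Its *price* $\kappa(P)$ is its length plus $c_{ij_0}+b_{j_0}$. If $j_k$ is matched to a player $u$, then $P$ *releases* $u$. Otherwise $P$ is *free*.

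To *execute* $P$ is to make the following changes to a fractional assignment. Player $i$ gains $1/L$ of $j_0$. For each $t<k$, the player matched to $j_t$ trades $1/L$ of $j_t$ for $1/L$ of $j_{t+1}$. The released player, if any, gives up $1/L$ of $j_k$.

**Lemma 6.** *Executing a chain $P$ increases the cost by at most $\kappa(P)/L$.*

A released player needs small resources in turn. We plan these cascades with a linear program $\mathrm{LP}_M(\xi)$, indexed by sequences $\sigma$ of players. We call such sequences *types*.

There is a variable $y_\sigma\ge0$ for each type with $1\le|\sigma|\le D+1$, and we put $y_\emptyset=1$. For $1\le|\sigma|\le D$, there is also a flow $g_\sigma$ in $G_M$. It may start at resources that are small for the last player of $\sigma$, and it may end anywhere. Let $z_\sigma(j)$ and $e_\sigma(j)$ be the amounts starting and ending at $j$. Let $\ell_\sigma(j)$ be $z_\sigma(j)$ plus the inflow at $j$. The price $\kappa(g_\sigma)$ is defined by linearity.

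Write $\sigma\succeq\rho$ if $\rho$ is a prefix of $\sigma$. Below, $d$ ranges over $1,\dots,D$, and in (7) player $i$ is the last player of $\sigma$.

$$y_{(i)}=h_i,\qquad y_{\sigma u}=\begin{cases}e_\sigma(j)&\text{if }(u,j)\in M,\\0&\text{if $u$ is unmatched,}\end{cases}\tag{4}$$

$$\sum_{\sigma\succeq\rho,\ |\sigma|=d}\ell_\sigma(j)\le y_\rho\qquad\forall j,\ \forall d,\ \forall\rho\text{ with }0\le|\rho|\le d,\tag{5}$$

$$\sum_{|\sigma|=d}\kappa(g_\sigma)\le\Delta(\xi)\qquad\forall d,\tag{6}$$

$$y_\sigma f_i(X)+\sum_jz_\sigma(j)f_i(j\mid X)\ge y_\sigma\qquad\forall X\subseteq\mathcal R,\ \forall\sigma\text{ with }1\le|\sigma|\le D.\tag{7}$$

Given a solution of (4)–(6), decompose each $g_\sigma$ into polynomially many chains $P$ with weights $g_{\sigma,P}$, and discard the cycles. For $y_\sigma>0$, to *sample* $\sigma$ is to pick each of these chains independently with probability

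$$q_P=\frac{g_{\sigma,P}}{\alpha y_\sigma}.$$

This is at most $1/\alpha$ by (5). We call the solution *reliable* if, for every such $\sigma$, the set $X$ of first resources of the picked chains satisfies (7) with probability at least $1/2$.

**Lemma 7.** *Given a tight matching $M$, a randomized algorithm returns a cut or a solution of (4)–(6), within the time bound of Theorem 4. It returns an unreliable solution with probability at most $m^{-3}$.*

From such a solution and a set $O$ of players with $h_i>0$, we grow a random forest. It has a root of type $(i)$ for each $i\in O$. Each node of type $\sigma$ with $|\sigma|\le D$ samples $\sigma$ independently. Each picked chain that releases a player $u$ creates a child of type $\sigma u$. A node *belongs* to the last player of its type.

Let $K$ be the total price of all picked chains. A resource is *overloaded* if it lies on more than $L$ picked chains. After growing the forest, we delete all free chains that end at an overloaded resource.

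**Lemma 8.** *Fix $M$ and a solution of (4)–(6), and let $O$ be a random set satisfying (3). Then $\mathbb E[K]\le\Delta(\xi)/2$. If the solution is reliable, then with probability at least $1-6m^{-3}$:*

1. *the forest has at most $m^5$ nodes, and all their types have length at most $D$;*
2. *every resource lies on at most $L$ remaining chains;*
3. *at every node, the first resources of the remaining chains have value at least $1/(12\alpha)$ for the player to whom the node belongs.*

The set $O$ must be independent of $M$ here. This is why we need two matchings.

*Proof of Theorem 4.* One trial proceeds as follows. Sample $M_1$ and $M_2$ independently by Lemma 5, with unmatched sets $O_1$ and $O_2$. Apply Lemma 7 to each matching, and output any cut that it returns. Otherwise, grow forest 1 from the solution for $M_1$ with roots $O_2$, and forest 2 from the solution for $M_2$ with roots $O_1$. Abort if a forest exceeds $m^5$ nodes.

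Suppose that both forests have the three properties of Lemma 8. For $t=1,2$, start from $M_t$ and execute all remaining chains of forest $t$. By property 2, all entries stay nonnegative and every resource is assigned at most once in total. Let $\bar w$ be the average of the two resulting assignments, and let $U$ be the set of players to whom some node belongs.

A player outside $U$ is matched in both matchings and is never released. Its big pairs therefore have total weight $1$ in $\bar w$, and we let $w$ agree with $\bar w$ on them. For $i\in U$, choose one of its nodes, and let $X_i$ be the set of first resources of the remaining chains at that node. Then $\bar w_{ij}\ge1/(2L)$ for all $j\in X_i$. This proves Value and Capacity. Since $c\ge0$, the cost of the relaxed allocation is at most $c^\top\bar w$.

Let $K_t$ be the total price of the chains picked in forest $t$. Lemmas 5 and 6 give

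$$c^\top\bar w\le\Gamma-\frac{a(O_1)+a(O_2)}2+\frac{K_1+K_2}{2}.$$

By (2), we have $C\ge c^\top x+s=\Gamma-a^\top h+\Delta(\xi)$. Hence Cost Preservation holds whenever $Y\ge0$, where

$$Y:=\frac{a(O_1)+a(O_2)}2-a^\top h+\Delta(\xi)-\frac{K_1+K_2}2.$$

To define $Y$ on all outcomes, imagine that forest $t$ is grown completely whenever Lemma 7 returns a solution for $M_t$. Put $K_t=0$ otherwise. The roots of each forest are independent of its matching and its LP solution. Thus Lemmas 5 and 8 give

$$\mathbb E[Y]\ge B:=a^\top h+\Delta(\xi)/2\ge0.$$

Players with $h_i=0$ are never unmatched, and $\xi$ is spread. Therefore $a(O_t)\le(m+1)a^\top h$, which gives $Y\le2mB$ always. If $B>0$, it follows that $\Pr[Y\ge0]\ge1/(2m)$. If $B=0$, then $Y=0$ almost surely.

The probability that a returned solution is unreliable, or that a forest lacks one of the three properties, is at most $14m^{-3}\le1/(4m)$. So a trial produces a cut or a relaxed allocation with probability at least $1/(4m)$. Success can be checked, and we repeat the trial until it succeeds. ∎

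### 2.1 Omitted Proofs of the Rounding Scheme

*Proof of Lemma 5.* Since $c\ge0$, program (1) has an optimum $\tilde x$ in which player $i$ has degree exactly $\max\{0,1-2h_i\}$. As in [19], join each player $i$ to a dummy vertex, here with weight $\min\{1,2h_i\}$. Apply dependent rounding. Let $M$ consist of the chosen big pairs, and let $O$ be the set of players joined to the dummy vertex.

Negative correlation at the dummy vertex gives (3). By complementary slackness, $r$ vanishes on the support of $\tilde x$, and every resource with $b_j>0$ has degree $1$. Hence $M$ is tight, and

$$c(M)=\sum_{(i,j)\in M}(a_i-b_j)=\Gamma-a(O).$$

Complementary slackness also gives $h_i\le1/2$ whenever $a_i>0$. Thus $\mathbb E[a(O)]=2a^\top h$. ∎

*Proof of Lemma 6.* If $(u,j_t)\in M$, then tightness gives

$$c_{uj_{t+1}}-c_{uj_t}=r_{uj_{t+1}}+b_{j_t}-b_{j_{t+1}}.$$

So the gain of $j_0$ and the trades together cost $(\kappa(P)-b_{j_k})/L$. If $P$ is free, then $b_{j_k}=0$. If $P$ releases $u$, we also save $c_{uj_k}/L=(a_u-b_{j_k})/L$. The total is then $(\kappa(P)-a_u)/L\le\kappa(P)/L$. ∎

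*Proof of Lemma 7.* We first show that $\mathrm{LP}_M(\xi(S))$ is feasible for every canonical solution $S$. The prices $a,b$ remain fixed throughout.

If $(u,j)\in M$ and $u$ receives the big resource $j'$ in $S$, put $\phi(j)=j'$. The partial map $\phi$ is injective. Its image contains no resource from the bundle of an open player. Iterating $\phi$ from these resources therefore gives simple, pairwise disjoint paths in $G_M$. We regard each path as a chain of the open player whose bundle contains its first resource.

Each of these chains is free or releases an open player. Each player $u$ is released by at most one chain, and we call that chain's player the *parent* of $u$. Set $y_\sigma=1$ if all players in $\sigma$ are open and each is the parent of the next. In that case, if $|\sigma|\le D$, let $g_\sigma$ be the sum of the chains of the last player. Set all other variables to zero.

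Then (4) holds. Parents are unique, so types of equal length with $y_\sigma=1$ have distinct last players. Disjointness of the chains now gives (5). The chains use distinct big pairs of $S$, and they start at distinct resources that $S$ assigns as small ones. By the last expression in (2), their total price is at most $\Delta(\xi(S))$, which gives (6). Finally, if $R_i$ is the bundle of an open player, then

$$f_i(X)+\sum_{j\in R_i}f_i(j\mid X)\ge f_i(X\cup R_i)=1.$$

This gives (7).

Now run the ellipsoid method on $\mathrm{LP}_M(\xi)$, and let $H$ be a bound on its number of proposals. Check all constraints other than (7) directly. If they hold, sample each type $\sigma$ with $|\sigma|\le D$ and $y_\sigma>0$ independently $\lceil\log_2(Hm^3)\rceil$ times. Answer with any violated constraint (7) found in this way. If none is found, return the proposal. An unreliable proposal passes with probability at most $1/(Hm^3)$, which gives the claimed error bound.

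If no proposal passes, we have an infeasible subsystem $Av\le t(\xi)$. The matrix $A$ is built from $c,a,b$ and oracle values, and $t$ is an affine function. By Farkas' lemma, the cone $\{\lambda\ge0:\lambda^\top A=0\}$ has an extreme ray $\lambda$ with $\lambda^\top t(\xi)<0$. It can be found in polynomial time and scaled so that its entries are subdeterminants of $A$, up to sign. Its support exceeds the number of variables by at most one.

By the first part of the proof, $\lambda^\top t(\xi(S))\ge0$ for every canonical solution $S$. This inequality is the required cut. ∎

*Proof of Lemma 8.* We treat size and price, values, loads and deletions in turn.

**Size and price.** A node of type $\sigma$ has $y_{\sigma u}/(\alpha y_\sigma)$ children of type $\sigma u$ in expectation. By (3), the expected number of nodes of type $\sigma$ is at most

$$\nu_\sigma:=2\alpha^{1-|\sigma|}y_\sigma.$$

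At most $m$ resources are matched. So (4) and (5) with $\rho=\emptyset$ give $\sum_{|\sigma|=d}y_\sigma\le m$ for every $d\le D+1$. Consequently $\sum_\sigma\nu_\sigma\le3m$.

The expected number of nodes whose type has length $D+1$ is at most $2m\alpha^{-D}\le2m^{-3}$. By Markov's inequality, property 1 fails with probability at most $3m^{-3}$. Moreover, (6) gives

$$\mathbb E[K]\le2\sum_{d\ge1}\alpha^{-d}\Delta(\xi)\le\Delta(\xi)/2.$$

**Values.** Consider a node of type $\sigma$, with $|\sigma|\le D$, that belongs to player $i$. Order the chains of $g_\sigma$. Let $v_P$ be the marginal value under $f_i$ of the first resource of $P$, with respect to the first resources of the earlier picked chains.

Let $X$ be the set of first resources of all picked chains. Then $f_i(X)$ is the sum of $v_P$ over these chains. By submodularity, the first resources of any subset of the picked chains have value at least the sum of their $v_P$.

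Put $\mu=\mathbb E[f_i(X)]$. The value $v_P$ is independent of whether $P$ is picked, so

$$\mu=\sum_Pq_P\,\mathbb E[v_P]\ge\frac1{\alpha y_\sigma}\,\mathbb E\Big[\sum_jz_\sigma(j)f_i(j\mid X)\Big]\ge\frac1\alpha\Big(\frac12-\mu\Big).$$

The last step uses reliability. Hence $\mu\ge1/(3\alpha)$.

As a function of the set of picked chains, $f_i(X)$ is monotone submodular with marginals at most $\tau$. The lower tail bound gives $\Pr[f_i(X)\le1/(6\alpha)]\le e^{-2L}$. The probability that this happens at some node is at most $3me^{-2L}\le m^{-3}$.

**Loads.** Fix a resource $j$. For a node of type $\sigma$, let $Z_\sigma$ count the chains through $j$ picked at that node and its descendants. Define

$$\omega_\sigma=\frac2{y_\sigma}\sum_{k=0}^{D-|\sigma|}\Big(\frac2\alpha\Big)^{k+1}\sum_{\pi\succeq\sigma,\ |\pi|=|\sigma|+k}\ell_\pi(j),$$

with $\omega_\sigma=0$ if $y_\sigma=0$ or $|\sigma|=D+1$. By (5) and $\alpha\ge6$, we have $\omega_\sigma\le1$ and $\sum_ih_i\omega_{(i)}\le1$.

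We claim that $\mathbb E[2^{Z_\sigma}]\le1+\omega_\sigma$. This is clear for $|\sigma|=D+1$, and we proceed by induction on decreasing length. Put $\omega_P=\omega_{\sigma u}$ if $P$ releases $u$, and $\omega_P=0$ if $P$ is free. Then

$$\begin{aligned}\mathbb E[2^{Z_\sigma}]&\le\prod_P\Big(1+q_P\big(2^{[j\in P]}(1+\omega_P)-1\big)\Big)\\&\le\exp\Big(\sum_Pq_P\big(2[j\in P]+\omega_P\big)\Big)\\&\le\exp\Big(\frac{2\ell_\sigma(j)+\sum_uy_{\sigma u}\omega_{\sigma u}}{\alpha y_\sigma}\Big)=e^{\omega_\sigma/2}\le1+\omega_\sigma.\end{aligned}$$

Expanding products and applying (3) gives, for every player $i$,

$$\mathbb E\Big[\prod_{k\in O}(1+\omega_{(k)})\Big]\le e^2,\qquad\mathbb E\Big[[i\in O]\prod_{k\in O\setminus\{i\}}(1+\omega_{(k)})\Big]\le2h_ie^2.\tag{8}$$

By the first bound, $j$ is overloaded with probability at most $e^22^{-L}$. Thus some matched resource is overloaded with probability at most $e^2m2^{-L}\le m^{-3}$. An unmatched resource can only be the last resource of a free chain. So if no matched resource is overloaded, the deletions establish property 2.

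**Deletions.** We bound the sum of $v_P$ over all deleted chains. This avoids a union bound over the $n$ resources.

A *potential node* is specified by a root player $i$ and the chains $P_1,\dots,P_{d-1}$ that lead to it, where $d\le D$. Give each chain of each potential node its own independent coin, which decides whether it is picked.

Fix a potential node and one of its free chains $P$, ending at $j$. Condition on a set $O\ni i$, and on $P_1,\dots,P_{d-1},P$ being picked. The value $v_P$ is nonincreasing in the remaining coins, while the number $Z$ of picked chains through $j$ is nondecreasing. Harris' inequality [1] therefore gives, under this conditioning,

$$\mathbb E\big[v_P\,[Z>L]\big]\le\mathbb E[v_P]\cdot2^{-L}\,\mathbb E[2^Z].$$

The conditioning does not affect $\mathbb E[v_P]$.

The $d$ forced chains contribute at most $d$ to $Z$. The rest of $Z$ is a sum of independent contributions. There is one from each other root. There is also one from each of the $d$ nodes on the fixed path, through its unforced chains and their descendants. By the claim above, the conditional expectation satisfies

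$$\mathbb E[2^Z]\le4^D\prod_{k\in O\setminus\{i\}}(1+\omega_{(k)}).$$

Now remove the conditioning using (8). The expected loss from this chain is at most

$$2h_i\,q_{P_1}\cdots q_{P_{d-1}}\cdot q_P\,\mathbb E[v_P]\cdot e^24^D2^{-L}.$$

At each potential node, $\sum_Pq_P\mathbb E[v_P]\le1$. Over the potential nodes of type $\sigma$, the factors $2h_iq_{P_1}\cdots q_{P_{d-1}}$ sum to $\nu_\sigma$. The total expected loss is therefore at most $3e^2m4^D2^{-L}$.

Since $4^D\le4m^4$ and $\alpha\le m$, the total loss exceeds $1/(12\alpha)$ with probability at most $144e^2m^{-9}\le m^{-3}$. Otherwise, every node whose value was at least $1/(6\alpha)$ keeps value at least $1/(12\alpha)$. This is property 3.

The failure probabilities sum to at most $6m^{-3}$. ∎

## 3 Application to the Budgeted Santa Claus Problem

It remains to supply Theorem 4 with spread points, and to turn a relaxed allocation into an integral one.

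### 3.1 Linear Programming Formulation

We maintain a set $A\subseteq\mathcal P$ with the invariant that no canonical solution within the budget opens a player outside $A$. Initially, $A=\mathcal P$. Define

$$Q_0=\{\xi\in Q:h_i=0\ \ \forall i\notin A\},\qquad Q_k=\{\xi\in Q_0:h_k=1\}\quad\text{for }k\in A.$$

Choose one point from each of these $|A|+1$ polytopes. Their average lies in $Q$ and is spread.

### 3.2 Rounding of Big Resources

**Lemma 9.** *In expected time polynomial in $m^D$ and $N$, we can compute a relaxed allocation or certify that no canonical solution respects the budget.*

*Proof.* Start one run of the ellipsoid method for each $k\in A\cup\{0\}$. Whenever the proposal of run $k$ lies outside $Q_k$, answer with a violated constraint of $Q_k$.

Once every proposal lies in its polytope, apply Theorem 4 to their average. If it returns a relaxed allocation, stop. If it returns a cut, then at least one proposal violates that cut, and we give the cut to the corresponding run. The encoding length of the answers is bounded in advance. So after polynomially many steps, we have either stopped or some run has collected an infeasible system.

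Suppose this is run $k\in A$. All its answers are valid for every canonical solution that respects the budget and opens $k$. Hence no such solution exists. We remove $k$ from $A$, which preserves the invariant, and restart. This happens at most $m$ times.

If run $0$ collects an infeasible system, then no canonical solution respects the budget. ∎

### 3.3 Rounding of Small Resources

The last step is the grouping argument of Shmoys and Tardos [20], applied to marginal values.

**Lemma 10.** *From a relaxed allocation, we can compute in polynomial time an allocation of cost at most $C$ in which every player has value at least $\tau$.*

*Proof.* For $i\in U$, order $X_i$ arbitrarily. Let $v_{ij}\le\tau$ be the marginal value of $j$ with respect to its predecessors. Then $v_i(X_i)=f_i(X_i)$, and $v_i(X)\le f_i(X)$ for all $X\subseteq X_i$.

Sort $X_i$ by nonincreasing $v_{ij}$. Split it into consecutive groups $G_1,\dots,G_t$ of size $2L$ and a smaller remainder $G_{t+1}$. For each full group, create a copy of $i$ and join it to the resources of that group with weight $1/(2L)$.

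Together with $w$, this is a fractional bipartite matching of cost at most $C$. It covers all copies and all players outside $U$. Hence a minimum cost integral matching covering them also costs at most $C$.

Every player outside $U$ receives a big resource. A player $i\in U$ receives one resource from each full group $G_k$, and its $v_i$-value is at least $v_i(G_{k+1})/(2L)$. The total value is therefore at least

$$\frac{f_i(X_i)-v_i(G_1)}{2L}\ge\frac1{24\alpha L}-\tau=\tau.\qquad∎$$

### 3.4 Approximation Factor

*Proof of Theorem 2.* If $\mathrm{OPT}=0$, the empty allocation is optimal. Otherwise, consider a least happy player in an optimal allocation. By submodularity, this player holds a resource of value between $\mathrm{OPT}/n$ and $\mathrm{OPT}$.

We try all positive targets $T=2^kf_i(\{j\})$ with $i\in\mathcal P$, $j\in\mathcal R$ and $0\le k\le\lceil\log_2n\rceil$, using the original valuations. One of them lies in $[\mathrm{OPT}/2,\mathrm{OPT}]$. For this target, a canonical solution within the budget exists. Lemmas 9 and 10 then produce an allocation of cost at most $C$ and value at least

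$$\tau T\ge\frac{\mathrm{OPT}}{96\alpha L}.$$

We return the best allocation found. Since $L=O(\log m)$ and $D=O(1+\log m/\log\alpha)$, the ratio and the running time are as claimed. ∎

If no resource is big for one player and small for another, then every chain is a single unmatched resource. In that case $D=1$ suffices, and the algorithm runs in polynomial time with $\alpha=6$. This recovers Proposition 1, with $\log m$ in place of $\log n$.

## 4 Conclusion

A hard budget is compatible with the published approximation guarantees for the Santa Claus problem, even for submodular valuations.

The logarithm in our ratio comes from union bounds over players and over matched resources. It is natural to ask whether a local argument gives a constant ratio with an exact budget. One obstacle is that a chain may be long and meet many other chains. A second question is whether Corollary 3 extends to arbitrary processing times.

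## A Appendix

### A.1 Costs of arbitrary sign

We use the shift from the appendix of [19]. Let $c_j^*=\min_ic_{ij}$ if resource $j$ must be assigned, and $c_j^*=\min\{0,\min_ic_{ij}\}$ otherwise. Apply Theorem 2 with the nonnegative costs $c_{ij}-c_j^*$ and the budget $C-\sum_jc_j^*$.

Every allocation that respects the original budget also respects the new one. Conversely, take the algorithm's output. Give each leftover resource to a player attaining $c_j^*$, or to nobody if there is no such player. No value decreases, and the original cost is at most $C$.

### A.2 Generalized assignment with two processing times

*Proof of Corollary 3.* Let $0<p_1<p_2$. If $p_2>T$, only one size is usable, and the problem is a minimum cost flow. If $p_2\le T/2$, the rounding of [20], which extends [2], gives makespan at most $T+p_2\le3T/2$ and cost at most $C$.

Now suppose $T/2<p_2\le T$. We add costs to the reduction of [4]. Let $t=\lfloor T/p_1\rfloor$ and $t'=\lfloor(T-p_2)/p_1\rfloor$, both capped at the number of jobs. Each machine provides one large slot and $t$ small slots, and these slots are the resources.

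Each job is a player. It has value $1$ for every slot whose size class matches its processing time on that machine, at the corresponding assignment cost. If $t>t'$, each machine is also a player. It has value $1$ for its own large slot and $1/(t-t')$ for each of its own small slots, at cost $0$. All other values are zero, and all valuations are additive.

A schedule of makespan $T$ and cost $C$ yields an allocation of value at least $1$ within the budget. Let $\gamma\ge2$ be the ratio from Theorem 2. We obtain an allocation of value at least $1/\gamma$ and cost at most $C$. Every job holds a suitable slot, and we schedule it on that slot's machine.

A machine whose large slot holds no job has load at most $tp_1\le T$. On any other machine, at least $(t-t')/\gamma$ small slots hold no job. Its load is therefore at most

$$p_2+\Big(t-\frac{t-t'}\gamma\Big)p_1=\frac1\gamma(p_2+t'p_1)+\Big(1-\frac1\gamma\Big)(p_2+tp_1)\le\Big(2-\frac1\gamma\Big)T.$$

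There are at most $k$ players, so Theorem 2 gives both bounds. ∎
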